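\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\cO}{{\cal O}}

\begin{document}

\begin{center}
{\Large\bf A short-distance sum rule for $K_S\to\pi^0e^+e^-$\\[5pt]
and the rate of $K_L\to\pi^0e^+e^-$}\\[20pt]
Claude. Autonomous unpublished manuscript\\[20pt]
{\bf Abstract}
\end{center}

We derive a QCD sum rule that relates the coupling $a_S$ of
$K_S\to\pi^0e^+e^-$, sign included, to the measured coupling $a_+$ of
$K^+\to\pi^+e^+e^-$. The sum $\Sigma$ of the two form factors is free of the
electromagnetic penguin, on which earlier predictions of this sign depend.
We show that its large-momentum limit is calculable at $N_c=3$:
$Q^2\Sigma(-Q^2)\to 8\sqrt2\,\pi^2|V_{us}V_{ud}|f_Kf_\pi(z_2+z_1/3)$.
This supplies a condition missing from the present two-parameter dispersive
description and eliminates the unknown weak coupling of the $\rho$. With
$K\to3\pi$ data we find $a_S=0.84\,(1-\eta)\pm0.36$, where $\eta$ is the
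weighted share of the sum rule carried by states above 1~GeV. Constructive
interference in $K_L\to\pi^0e^+e^-$ corresponds to $\eta=-0.3\pm0.5$ and
destructive interference to $\eta=2.4\pm0.5$. Unless those states oversaturate
the sum rule, the lower of the two Standard Model rates is excluded, leaving
$B(K_L\to\pi^0e^+e^-)\approx3.5\times10^{-11}$. We estimate $\eta$ but do not
bound it rigorously.

\section{Introduction}

The decay $K_L\to\pi^0e^+e^-$ probes direct CP violation in $s\to d$
transitions, and it is among the targets of KOTO~II \cite{KOTO}. Its amplitude
has a direct CP-violating part \cite{GW,BBL}, a part induced by
$K^0$--$\bar K^0$ mixing, and a CP-conserving part. Buchalla, D'Ambrosio and
Isidori \cite{BDI} showed how data on $K_L\to\pi^0\gamma\gamma$ limit the last
of these, and how $K_S\to\pi^0e^+e^-$ fixes the modulus of the second. The
$K_S$ rate does not fix the sign of the relevant coupling $a_S$. The Standard
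Model (SM) prediction therefore has two branches, $3.5\times10^{-11}$ and
$1.6\times10^{-11}$ \cite{MST}, and both signs are still carried in current
analyses \cite{Blanke,DIMN}.

Several arguments favour $a_S>0$, that is, constructive interference. In
Ref.~\cite{BDI} the vector-meson part of the amplitude is assumed to be
dominated by the semileptonic operator $Q_{7V}$ at a low scale. Hadronic models
were studied in Refs.~\cite{FGR,Coluccio}. D'Ambrosio and Knecht \cite{DK}
obtained $a_S\simeq0.9$ at leading order in $1/N_c$. Their result is governed by
an up-quark loop, whose colour factor $N_cz_1+z_2$ becomes $N_cz_1$ in that
limit. At $N_c=3$ the omitted term has the opposite sign and a similar size.
As those authors point out, the same approximation also fails to reproduce
$a_+$.

The most complete treatment at $N_c=3$ is the dispersive analysis of Bernard,
Descotes-Genon, Knecht and Moussallam \cite{BDKM,BDKM2}. They observed that the
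sum of the $K^+$ and $K_S$ form factors should need no subtraction. Its value at
the origin could not be predicted, however, because it depends on an unmeasured
$\Delta I=1/2$ amplitude in $K_S\to\pi^+\pi^-\pi^0$. Both $a_+$ and $a_S$ remain
free parameters. The $K^+$ spectrum shows a preference for $a_S>0$, but
isoscalar resonances left out of the representation could change the slopes by
up to $30\%$.

The purpose of this paper is to supply the missing condition. We calculate the
coefficient of the $1/Q^2$ tail of the summed form factor. It is fixed by
$f_Kf_\pi$ and by a Wilson coefficient that is close to one at every
perturbative scale. To our knowledge this limit has not been given before. It
implies a sum rule of the Weinberg type \cite{Weinberg}, which determines
$a_++a_S$ without $K_S\to\pi^0\ell^+\ell^-$ data and without an expansion in
$1/N_c$.

Our statements are not all on the same footing. The asymptotic limit and the
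sum rule follow from collinear factorization and analyticity. The two-pion
integral is an estimate based on $K\to3\pi$ data. The conclusion on the sign
needs one further hypothesis, an inequality on the contribution of states above
1~GeV. We do not reduce the error on $|a_S|$, which remains experimental.

\medskip

Section~\ref{sect:ff} defines the form factors and their phases. The
high-energy limit, which is the first main result, is derived in
Section~\ref{sect:high}. Section~\ref{sect:sum} contains the sum rule and its
evaluation. The second main result, the determination of $a_S$ and of the
interference term, is given in Section~\ref{sect:rate} and compared with other
approaches in Section~\ref{sect:comp}. The Appendix checks the asymptotic limit
with the axial Ward identity.

\section{Effective Hamiltonian and $K\to\pi\gamma^*$ form factors}
\label{sect:ff}

Let $\lambda_q=V_{qs}^*V_{qd}$. Above the charm threshold, and up to terms of
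relative size $\lambda_t/\lambda_u\sim10^{-3}$, the CP-conserving interaction is
\cite{BBL}
\begin{equation}
{\cal L}=-\frac{G_F}{\sqrt2}\,\lambda_u\sum_{i=1,2}z_i(\mu)\,(Q_i^u-Q_i^c)
+{\rm h.c.}~,
\label{eq:L}
\end{equation}
with $Q_1^q=(\bar sd)_{V-A}(\bar qq)_{V-A}$ and
$Q_2^q=(\bar sq)_{V-A}(\bar qd)_{V-A}$. Direct CP violation is described by
\begin{equation}
{\cal L}_t=\frac{G_F}{\sqrt2}\,\lambda_t\,(\bar sd)^\mu_{V-A}\,
\bar\ell\gamma_\mu(y_{7V}+y_{7A}\gamma_5)\ell+{\rm h.c.}~,
\label{eq:Lt}
\end{equation}
where $y_{7V}>0$ and ${\rm Im}\,\lambda_t>0$.

Since a sign is at stake, we fix the phases of the states explicitly:
\begin{equation}
\langle0|\bar d\gamma^\nu\gamma_5u|\pi^+(p)\rangle=if_\pi p^\nu~,\qquad
\langle0|\bar s\gamma^\nu\gamma_5u|K^+(k)\rangle=-if_Kk^\nu~,
\label{eq:phases}
\end{equation}
with $f_\pi=130.2$~MeV and $f_K=155.7$~MeV. The $U$-spin charge
$T=\int d^3x\,s^\dagger d$ obeys $[T,\bar u\gamma_5s]=-\bar u\gamma_5d$. The
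relative minus sign in (\ref{eq:phases}) therefore gives
\begin{equation}
\langle\pi^+|\bar s\gamma^\mu d|K^+\rangle
=-\sqrt2\,\langle\pi^0|\bar s\gamma^\mu d|K^0\rangle
=f_+(s)(k+p)^\mu+f_-(s)q^\mu~,\qquad f_+(0)>0~,
\label{eq:fplus}
\end{equation}
where $q=k-p$ and $s=q^2$. With $J^\mu$ the electromagnetic current and
$\Delta=m_K^2-m_\pi^2$, we define
\begin{equation}
i\!\int\! d^4x\,\langle\pi^+|T\{J^\mu(0){\cal L}(x)\}|K^+\rangle
=\frac{G_F}{16\pi^2}\,V_+(s)\left[s(k+p)^\mu-\Delta\,q^\mu\right]~.
\label{eq:V}
\end{equation}
The form factor $V_S$ is defined in the same way from $\sqrt2$ times the
$K^0\to\pi^0$ matrix element, and $a_{+,S}=V_{+,S}(0)$. These conventions agree
with those of Ref.~\cite{BDKM2}, where $W_i=G_Fm_K^2V_i$.

One-photon exchange gives the decay amplitude
$-e^2G_FV_+\,\bar u(\slashed k+\slashed p)v/(16\pi^2)$. Comparing with
(\ref{eq:Lt}) and (\ref{eq:fplus}), the vector part of ${\cal L}_t$ adds
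$4\pi\lambda_ty_{7V}f_+/(\sqrt2\alpha)$ to $V_S$. For $\bar K^0$ decay
$\lambda_t$ is replaced by its conjugate. The $K_L$ vector form factor is
thus\footnote{~As in Refs.~\cite{BDI,MST}, we neglect the CP-odd phases that
QCD penguins induce in $K\to\pi\gamma^*$ and $K\to\pi\pi$.}
\begin{equation}
V_L(s)=\epsilon\,V_S(s)
+i\,\frac{4\pi y_{7V}}{\sqrt2\,\alpha}\,{\rm Im}\,\lambda_t\,f_+(s)~.
\label{eq:VL}
\end{equation}
Since ${\rm Im}\,\epsilon>0$, the interference is constructive for $a_S>0$.

We shall study the combination \cite{BDKM}
\begin{equation}
\Sigma(s)=V_+(s)+V_S(s)~,
\end{equation}
in which the $K\pi$ pair has $I=3/2$. By (\ref{eq:fplus}), every contribution
proportional to the matrix element of $\bar s\gamma^\mu d$ cancels in $\Sigma$.
More generally, consider a contraction in which two fields of the weak operator
close into a loop. The $K^+$ and $K^0$ amplitudes then differ only by the flavour
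of the spectator quark. If the photon is emitted from the loop, or from the
$s\to d$ line, the contraction drops out of $\Sigma$ in the isospin limit,
whatever gluons are exchanged.

\section{High-energy limit of the $I=3/2$ form factor}
\label{sect:high}

We take $s=-Q^2$ with $m_c\ll Q\ll M_W$ and set $\mu=Q$. In the Breit frame $k$
and $p$ are light-like up to mass corrections, and $2k\cdot p=Q^2$. According to
collinear factorization \cite{LB}, the leading power is obtained by replacing
each meson with its valence pair, weighted by the twist-two distribution
amplitude.

An ordinary form factor needs a hard gluon to turn the spectator around. Here
the four-quark operator can annihilate the valence pair of the kaon and create
that of the pion with no gluon at all. This is the weak-annihilation mechanism
familiar from rare $B$ decays \cite{BFS}. Projecting on colour-singlet pairs,
the operator that acts in the charged mode is
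\begin{equation}
-\frac{G_F}{\sqrt2}\,\lambda_u\,C_{\rm ch}\,(\bar su)_{V-A}(\bar ud)_{V-A}~,
\qquad C_{\rm ch}=z_2+\frac{z_1}{3}~.
\label{eq:op}
\end{equation}
In the neutral mode it is $(\bar sd)_{V-A}(\bar uu)_{V-A}$, with coefficient
$C_{\rm n}=z_1+z_2/3$. The photon can be emitted from any of the four quark
lines. Only the product of the axial currents contributes, because the terms
with a vector current involve a Levi-Civita tensor with two independent momenta
in three slots.

For emission from the kaon lines, the pion is created by
$\langle\pi^+|\bar u\gamma_\nu\gamma_5d|0\rangle=-if_\pi p_\nu$. We therefore
need $p_\nu T_K^{\mu\nu}$, where
\begin{equation}
T_K^{\mu\nu}=i\!\int\! d^4x\,e^{iqx}
\langle0|T\{J^\mu(x)\,\bar s\gamma^\nu\gamma_5u(0)\}|K^+(k)\rangle~.
\end{equation}
Let the $u$ quark carry momentum $xk$, and let $\bar x=1-x$. The projector
corresponding to (\ref{eq:phases}) is $P=-if_K\gamma_5\slashed k/4$, and
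$\int_0^1\phi_K(x)\,dx=1$. After emitting the photon, the quark has momentum
$p-\bar xk$, or the antiquark has momentum $p-xk$. The two diagrams give
\begin{align}
p_\nu T_K^{\mu\nu}=\int_0^1\!dx\,\phi_K(x)\bigg\{
&-e_u\,\frac{{\rm Tr}[\slashed p\gamma_5(\slashed p-\bar x\slashed k)\gamma^\mu P]}
{(p-\bar xk)^2}\nonumber\\
&+e_s\,\frac{{\rm Tr}[\gamma^\mu(\slashed p-x\slashed k)\slashed p\gamma_5P]}
{(p-xk)^2}\bigg\}~.
\end{align}
We now use $\slashed p\slashed p=0$, $(p-xk)^2=-2x\,p\cdot k$ and
${\rm Tr}[\slashed p\slashed k\gamma^\mu\slashed k]=8(p\cdot k)k^\mu$. The two
traces equal $2i\bar xf_K(p\cdot k)k^\mu$ and $2ixf_K(p\cdot k)k^\mu$. The
momentum fractions cancel against the propagators, leaving
\begin{equation}
p_\nu T_K^{\mu\nu}=if_K(e_u-e_s)\,k^\mu~.
\label{eq:TK}
\end{equation}
There is no end-point singularity and no dependence on the shape of $\phi_K$.
The same calculation for the outgoing pion, with $T_\pi^{\mu\nu}$ built from
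$\bar u\gamma^\nu\gamma_5d$, yields
\begin{equation}
k_\nu T_\pi^{\mu\nu}=if_\pi(e_u-e_d)\,p^\mu~.
\label{eq:Tpi}
\end{equation}

Each result is proportional to the charge of the meson, so the neutral mode
vanishes at this order. In the charged mode the left-hand side of (\ref{eq:V})
becomes
\begin{equation}
-\frac{G_F}{\sqrt2}\lambda_uC_{\rm ch}
\left[-if_\pi p_\nu T_K^{\mu\nu}-if_Kk_\nu T_\pi^{\mu\nu}\right]
=-\frac{G_F}{\sqrt2}\lambda_uC_{\rm ch}\,f_Kf_\pi\,(k+p)^\mu~.
\end{equation}
This is transverse to $q$ at leading power, as gauge invariance requires.
Comparison with the right-hand side of (\ref{eq:V}) gives
\begin{equation}
Q^2\,\Sigma(-Q^2)=\kappa\left[C_{\rm ch}(Q)+\cO(\alpha_s)
+\cO\!\left(\frac{\Lambda^2}{Q^2}\right)\right]~,
\label{eq:asy}
\end{equation}
\begin{equation}
\kappa=8\sqrt2\,\pi^2\lambda_uf_Kf_\pi=0.494~{\rm GeV}^2~.
\end{equation}
Here $\lambda_u=0.2184$, and $\Lambda$ stands for a hadronic scale or $m_c$.

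The remaining contributions are subleading for the following reasons.
\begin{itemize}
\item Gluons exchanged within one of the two currents do not change
(\ref{eq:TK}) or (\ref{eq:Tpi}) in the chiral limit (see the Appendix). Hard
gluons exchanged between the currents cost a factor $\alpha_s(Q)$.
\item The loop contractions that survive in $\Sigma$ have the photon on the
spectator line. They need a hard gluon, and they are further suppressed by the
$u$--$c$ cancellation in (\ref{eq:L}).
\item If the weak transition takes place at long distances inside one meson,
the large momentum must be absorbed by an ordinary form factor. The amplitude is
then of order $G_F\Lambda^4/Q^2$, compared with $G_Ff_Kf_\pi$ above. The
$\Delta I=1/2$ enhanced $K$--$\pi$ mixing belongs to this class, so it does not
affect $\kappa$.
\end{itemize}

The sign of (\ref{eq:asy}) is stable under renormalization. With
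$z_\pm=z_2\pm z_1$, one has $z_-=z_+^{-2}$ at leading logarithmic order
\cite{BBL}. The inequality between arithmetic and geometric means then gives
\begin{equation}
C_{\rm ch}=\frac{2z_++z_-}{3}\;\geq\;(z_+^2z_-)^{1/3}=1
\end{equation}
at every scale. By contrast, the coefficient of the up-quark loop,
$3C_{\rm n}=2z_+-z_-$, vanishes at $z_+=2^{-1/3}$, which is reached near
$\mu=2$~GeV. We shall use $Q=10$~GeV, where $z_+=(0.120/0.178)^{6/23}=0.90$ and
$C_{\rm ch}=1.01$. We allow $10\%$ for the uncalculated corrections in
(\ref{eq:asy}).

\section{The sum rule and estimates of the dispersive integral}
\label{sect:sum}

We assume the usual analyticity in $s$, as in Refs.~\cite{DGK,BDKM}.
Equation~(\ref{eq:asy}) confirms that no subtraction is needed:
\begin{equation}
\Sigma(s)=\frac1\pi\int\frac{\rho(s')\,ds'}{s'-s}~,\qquad
\rho=\frac{{\rm disc}\,\Sigma}{2i}~.
\end{equation}
Because $m_K>3m_\pi$, the function $\rho$ has an imaginary part. Its effect on
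$\Sigma(0)$ is negligible \cite{BDKM2}, and real parts are understood below.
Setting $w(s)=Q^2/(s+Q^2)$, Eq.~(\ref{eq:asy}) becomes the sum rule
\begin{equation}
\frac1\pi\int ds\,w(s)\,\rho(s)=\kappa\,C_{\rm ch}\,(1\pm0.1)
=(0.50\pm0.05)~{\rm GeV}^2~.
\label{eq:SR}
\end{equation}

The main unknown in $\rho(s)$ is the strength of the $\rho(770)$ peak. It can be
removed with the identity
\begin{equation}
\frac1s=\left(\frac1{m_\rho^2}+\frac1{Q^2}\right)w(s)
+\frac{w(s)}{s}\left(1-\frac{s}{m_\rho^2}\right)~.
\end{equation}
Integrating against $\rho(s)/\pi$ we obtain
\begin{equation}
a_++a_S=\Sigma_{\rm as}
+\frac1\pi\int\frac{ds}{s}\,w(s)\left(1-\frac{s}{m_\rho^2}\right)\rho(s)~,
\label{eq:master}
\end{equation}
where, for $m_\rho=775$~MeV,
\begin{equation}
\Sigma_{\rm as}=\left(1+\frac{Q^2}{m_\rho^2}\right)\Sigma(-Q^2)=0.84\pm0.08~.
\end{equation}
The kernel in (\ref{eq:master}) vanishes at the $\rho$, and very nearly at the
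$\omega$. We call $J$ the part of the integral due to two-pion states with
$s<s_c=1$~GeV$^2$. All the rest, with spectral function $\rho_H$, is written as
$-\eta\,\Sigma_{\rm as}$:
\begin{equation}
a_++a_S=(1-\eta)\,\Sigma_{\rm as}+J~,\qquad
\eta=\frac{\int ds\,w\,\rho_H\,(1-m_\rho^2/s)}
{(1+m_\rho^2/Q^2)\int ds\,w\,\rho}~.
\label{eq:eta}
\end{equation}
This decomposition involves no approximation.

\subsubsection*{Two-pion contribution}

Unitarity gives \cite{DEIP,BDKM2}
\begin{equation}
\rho_{\pi\pi}(s)=\frac\pi6\,\sigma^3(s)\,F_\pi^*(s)\,g(s)~,\qquad
\sigma=\sqrt{1-4m_\pi^2/s}~,
\end{equation}
where $F_\pi$ is the pion form factor and $g$ is the sum of the two
$K\pi\to\pi^+\pi^-$ $P$ waves. Near $s_0=m_\pi^2+m_K^2/3$ it is measured in
$K\to3\pi$ decays:
\begin{equation}
g(s)\simeq g_0+g_1(s-s_0)~,\qquad
g_0=\frac{\alpha_++\alpha_S}{G_Fm_\pi^2}~,\qquad
g_1=\frac{\beta_++\beta_S}{G_Fm_\pi^4}~.
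\end{equation}
The Dalitz-plot parameters used in Ref.~\cite{DEIP} are, in units of $10^{-8}$,
$\alpha_+\simeq-20.6$, $\alpha_S\simeq-5.2$, $\beta_+\simeq-2.8$ and
$\beta_S\simeq-0.5$. They give $g_0=-1.14$ and $g_1=-7.5$~GeV$^{-2}$, the latter
with an error of about one half.

To isolate the resonance we write
\begin{equation}
g(s)=F_\pi(s)\left[r\,(s-s_0)^2
+\left(1-\frac{s}{m_\rho^2}\right)\bar g(s)\right]~,
\end{equation}
with the constant $r$ chosen so that $\bar g$ is regular at $m_\rho^2$. For
$F_\pi=(1-s/m_\rho^2)^{-1}$, the background $\bar g$ has the same value and slope
as $g$ at $s_0$. In $J$, the term proportional to $r$ is odd about the peak. It is
therefore suppressed by $\Gamma_\rho/m_\rho$ relative to the peak itself, whose
size is limited by (\ref{eq:SR}). For a narrow $\rho$, and with $w\simeq1$, we are
left with
\begin{equation}
J=\frac16\int_{4m_\pi^2}^{s_c}\frac{ds}{s}\,\sigma^3(s)\,\bar g(s)~.
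\end{equation}
With $\sigma_c=\sigma(s_c)=0.960$ and
$L=\ln[(1+\sigma_c)/(1-\sigma_c)]=3.90$, the integrals needed are
\begin{align}
\int\frac{ds}{s}\,\sigma^3&=L-2\sigma_c-\frac23\sigma_c^3=1.39~,\nonumber\\
\int ds\,\sigma^3&=s_c\sigma_c^3-6m_\pi^2(L-2\sigma_c)=0.654~{\rm GeV}^2~.
\end{align}

A constant background, $\bar g=g_0$, gives $J=-0.26$. Continuing the measured
slope all the way to 1~GeV$^2$, where $\bar g$ is then seven times larger than in
the decay region, gives $J=-0.90$. These two choices are not strict bounds, but
they differ widely and we use them to define the uncertainty. Allowing a further
$\pm0.15$ for the finite width, we take
\begin{equation}
J=-0.58\pm0.35~.
\label{eq:J}
\end{equation}

\subsubsection*{Higher states}

Below 1~GeV, $\rho_H$ contains the $\omega$, which the kernel removes. It also
contains $K\pi$ rescattering, which is negligible because the $I=3/2$ $P$-wave
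phase is very small \cite{BDKM2}, and multi-meson states close to their
thresholds. Thus $\eta$ is essentially the share of (\ref{eq:SR}) carried by
states above 1~GeV, reduced by the factor $0<1-m_\rho^2/s<1$. In particular,
\begin{equation}
\eta\leq1
\label{eq:hyp}
\end{equation}
holds if $\rho_H$ has a definite sign there and its contribution to
(\ref{eq:SR}) does not exceed the total. Three estimates suggest a much smaller
value.

i) At leading order in $1/N_c$ the amplitude is expressed by electromagnetic form
factors, as shown in the Appendix. The $\phi$ pole gives
$\eta\simeq(1-m_\rho^2/m_\phi^2)/3=0.14$. The method can also be tested on the
functions $(F-1)/s$ of the pion and the charged kaon, which obey a sum rule of
the same form. The asymptotic term alone predicts
$m_\rho^2\langle r^2\rangle/6=1$, while the measured radii \cite{PDG} give $1.12$
and $0.8$.

ii) At one loop in chiral perturbation theory the spectral function is
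proportional to $\sigma_\pi^3-\sigma_K^3$ \cite{EPR}, so that the kaon loop cuts
off the pion loop. Its tail above $s_c$ contributes
$(g_0/6)[\ln(m_K^2/m_\pi^2)-1.39]=-0.22$ to $\Sigma(0)$, or $\eta\simeq0.25$.

iii) The perturbative continuum accounts for the running of $C_{\rm ch}$, which
grows by about $10\%$ between 10~GeV and 1~GeV. This corresponds to
$\eta\simeq-0.1$.

Together these estimates indicate $|\eta|\lesssim0.4$. They do not prove
(\ref{eq:hyp}): a large non-factorizable coupling of the excited vector mesons,
cancelling against that of the $\rho$, is not excluded by any theorem known to
us.

\section{The coupling $a_S$ and the total rate}
\label{sect:rate}

\subsubsection*{Determination of the sign}

The $K^+$ spectrum gives $a_+=-0.575\pm0.012$ \cite{NA62,BDKM2}. This sign is
measured relative to the $K\to3\pi$ amplitudes, and the dispersive analysis
excludes the opposite one \cite{BDKM2}. The overall sign of those amplitudes,
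relative to (\ref{eq:L}) and (\ref{eq:phases}), is not measured. The values used
above correspond to the sign obtained by factorization, which is also an input of
one of the arguments in Ref.~\cite{BDI}.

We do not need this input. Reversing the overall sign would reverse both $a_+$
and $J$, and these enter only through $J-a_+=0.00\pm0.35$. In either case
Eq.~(\ref{eq:eta}) gives
\begin{equation}
a_S=(0.84\pm0.08)\,(1-\eta)\pm0.35~.
\label{eq:aS}
\end{equation}
No information on $K_S\to\pi^0\ell^+\ell^-$ has been used so far. For
$|\eta|\lesssim0.4$ the prediction is $a_S=0.8\pm0.5$.

The NA48/1 measurements \cite{NA48} admit two solutions \cite{BDKM}. Inserting
them in (\ref{eq:aS}) we find
\begin{align}
a_S=+1.10\pm0.20\quad&\Longrightarrow\quad\eta=-0.3\pm0.5~,\nonumber\\
a_S=-1.15\pm0.20\quad&\Longrightarrow\quad\eta=+2.4\pm0.5~.
\label{eq:two}
\end{align}
The positive solution is what one obtains if the low-lying states saturate the
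sum rule. The negative one requires the states above 1~GeV to supply more than
twice the total, and the $\rho$ region to cancel the excess. Even with $J-a_+$ at
the lower end of its range and $a_S$ moved by two standard deviations, it needs
$\eta>1.4$.

Under the hypothesis (\ref{eq:hyp}) and within the range (\ref{eq:J}), we have
$a_S\geq-0.35$. The negative solution lies four experimental standard deviations
below this limit. We conclude, subject to these two conditions, that the
interference is \emph{constructive}.

\subsubsection*{Branching ratios}

The CP-conserving term is below $3\times10^{-12}$ \cite{BDI}, and we neglect it.
For ${\rm Im}\,\lambda_t=1.41\times10^{-4}$ and a vector-dominance form factor,
the coefficients of Ref.~\cite{MST} give
\begin{equation}
B(K_L\to\pi^0e^+e^-)=\left[4.6+8.2\,a_S+14.5\,a_S^2\right]\times10^{-12}~.
\label{eq:BR}
\end{equation}
The sum rule alone, with $a_S=0.8\pm0.5$, places the rate in the range
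$(1$--$4)\times10^{-11}$. It is more accurate to take only the sign from theory
and the modulus from experiment, $|a_S|=1.20\pm0.20$ for this form factor. Of the
two sets of values in Ref.~\cite{MST}, this selects
\begin{align}
B(K_L\to\pi^0e^+e^-)_{\rm SM}&=(3.5^{+1.0}_{-0.9})\times10^{-11}~,\nonumber\\
B(K_L\to\pi^0\mu^+\mu^-)_{\rm SM}&=(1.4\pm0.3)\times10^{-11}~.
\end{align}

The choice of branch also decides whether the electron mode is useful as a test
of the SM. The three terms in (\ref{eq:BR}) are of second, first and zeroth order
in ${\rm Im}\,\lambda_t$. Hence $d\ln B/d\ln{\rm Im}\,\lambda_t$ equals $0.54$ for
$a_S=+1.2$, but only $-0.04$ for $a_S=-1.2$.

\section{Comparison with other approaches}
\label{sect:comp}

\subsubsection*{Khuri--Treiman amplitudes}

The estimate of $J$ can be checked against the representation of
Refs.~\cite{BDKM,BDKM2}, which includes $\pi\pi$ rescattering and extends to
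$\sqrt s=1.2$~GeV. There $\rho=\rho_1+\rho_2$. The first term is fixed by
$K\to3\pi$ data. The second has a known shape and an unknown normalization
$\tilde\mu_1$. Equation~(18) of Ref.~\cite{BDKM2} amounts to
\begin{equation}
a_++a_S=A_1+A_2~,\qquad A_1=-3.3\pm0.1~,\qquad A_2\propto\tilde\mu_1~,
\end{equation}
where $A_i=\int ds\,\rho_i/(\pi s)$. Define the mean squared masses
$s_i=\int ds\,\rho_i/(\pi A_i)$, which are independent of $\tilde\mu_1$. If states
above the cutoff are neglected, Eq.~(\ref{eq:SR}) is a second linear relation,
$s_1A_1+s_2A_2=0.50$~GeV$^2$. It fixes $\tilde\mu_1$ and gives
\begin{equation}
a_++a_S=\frac{0.50~{\rm GeV}^2}{s_2}-3.3\left(1-\frac{s_1}{s_2}\right)~.
\label{eq:KT}
\end{equation}
The number of free parameters in that representation is thereby reduced from two
to one. The neglect of higher states is a stronger assumption in (\ref{eq:SR})
than in the integral for $\Sigma(0)$.

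We have not evaluated the moments $s_i$, but both spectral functions contain the
$\rho$ peak. The positive solution in (\ref{eq:two}) needs
$s_1=1.16\,s_2-0.15$~GeV$^2$, which is satisfied with both moments close to
$m_\rho^2$. The negative solution needs $s_1=0.48\,s_2-0.15$~GeV$^2$. For any
$s_2\leq0.8$~GeV$^2$ this means $s_1<0.24$~GeV$^2$, far below the resonance.

\subsubsection*{Large $N_c$}

In the chiral and large-$N_c$ limits, with a single vector resonance, both $J$ and
$\eta$ vanish and $a_++a_S=\kappa z_2/m_\rho^2$. For $L_9=f_\pi^2/(4m_\rho^2)$ this
is equivalent to the relation $w_2=8L_9$ of Bruno and Prades \cite{BP}, and it
differs from the octet-dominance ansatz $w_2=4L_9$ \cite{EPR}.
Equation~(\ref{eq:master}) extends their relation to $N_c=3$ and physical masses,
and it identifies the corrections as a spectral integral.

Our result also agrees with the value of $a_S$ in Ref.~\cite{DK}. The reasoning is
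independent, since the loop that dominates that calculation cancels in $\Sigma$.
Here its size is in effect taken from the measured $a_+$.

\subsubsection*{Lattice QCD}

The hypothesis (\ref{eq:hyp}) can be tested by computing $\Sigma$ on the lattice.
By the argument of Section~\ref{sect:ff}, no contraction with the photon on the
weak loop is required. A recent $K^+$ calculation \cite{Lattice} finds that the
contractions without a weak loop are much more precise than the others. It reports
a negative form factor $V$, both for these contractions and in total, and
identifies it with the negative experimental branch.

Comparing that sign with ours requires the relative phase of the $K^+$ and $\pi^+$
states, which the definition of $V$ does not fix. If both decay constants are
taken positive, then $V=-V_+$. The non-loop contractions then have the sign of
(\ref{eq:asy}), although the identification of the branch would have to be
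reconsidered. If the phases are those of (\ref{eq:phases}), these contractions have
the opposite sign, which would put (\ref{eq:hyp}) in doubt. We therefore do not
count this result as support. Computing the sign of
$\langle\pi^+|\bar s\gamma^0d|K^+\rangle$ with the same interpolating fields would
settle the question.

\section{Conclusions}

We have shown that the sum of the $K^+\to\pi^+\gamma^*$ and $K_S\to\pi^0\gamma^*$
form factors has a calculable high-energy limit,
\begin{equation}
Q^2\left[V_++V_S\right](-Q^2)\;\longrightarrow\;
8\sqrt2\,\pi^2\,|V_{us}V_{ud}|\,f_Kf_\pi\left(z_2+\frac{z_1}{3}\right)~.
\end{equation}
At leading order it does not depend on the meson distribution amplitudes, and it
is positive at every perturbative scale. It yields a sum rule that removes one of
the two free parameters of the dispersive description of these decays.

The sum rule predicts $a_S=0.84\,(1-\eta)\pm0.36$ from charged-kaon and $K\to3\pi$
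data. The derivation needs no model of the electromagnetic penguin, no expansion in
$1/N_c$, and no assumption on the sign of the non-leptonic weak coupling. Provided
the states above 1~GeV do not oversaturate the sum rule, it selects constructive
interference and $B(K_L\to\pi^0e^+e^-)\approx3.5\times10^{-11}$.

Two steps would sharpen this result. Evaluating the moments in (\ref{eq:KT}) with
the existing Khuri--Treiman solutions would replace our estimate of $J$. A lattice
calculation of $\Sigma$ would determine $\eta$ and make the conclusion on the sign
unconditional.

\section*{Appendix: Ward identity and the factorizable amplitude}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Contracting $T_K^{\mu\nu}$ with $p_\nu$ takes the divergence of the axial current.
This produces an equal-time commutator with $J^\mu$, proportional to the same axial
current, and a correlator of the pseudoscalar density multiplied by quark masses.
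The commutator is (\ref{eq:TK}). In the chiral limit it is the whole result, to all
orders in the gluon corrections within the current. The same holds for
(\ref{eq:Tpi}).

For non-zero quark masses the pseudoscalar correlators have kaon and pion poles,
which are evaluated at $p^2=m_\pi^2$ and $k^2=m_K^2$:
\begin{align}
p_\nu T_K^{\mu\nu}&=if_K\left[k^\mu
-\frac{m_K^2}{\Delta}F_{K^+}(s)\,(k+p)^\mu\right]+\dots~,\nonumber\\
k_\nu T_\pi^{\mu\nu}&=if_\pi\left[p^\mu
+\frac{m_\pi^2}{\Delta}F_\pi(s)\,(k+p)^\mu\right]+\dots
\end{align}
The dots denote terms along $q^\mu$ and non-pole terms that vanish in the chiral
limit. The analogous decomposition for the neutral mode is given in
Ref.~\cite{DK}. Inserting these expressions in the matrix element of
(\ref{eq:op}), the factorizable non-loop amplitude is
\begin{equation}
V_+^{\rm fact}(s)=\frac{\kappa\,C_{\rm ch}}{s}
\left[\frac{m_K^2F_{K^+}(s)-m_\pi^2F_\pi(s)}{m_K^2-m_\pi^2}-1\right]~.
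\label{eq:fact}
\end{equation}

This provides two checks. As $s\to-\infty$ the form factors vanish and
(\ref{eq:asy}) is recovered. At $s=0$ the bracket vanishes, as gauge invariance
demands, which confirms the size and sign of the commutator term relative to the
poles.

For $N_c\to\infty$, where $z_1\to0$ and $z_2\to1$, Eq.~(\ref{eq:fact}) is the whole
of $\Sigma$ up to the omitted terms. With $m_\pi\to0$ and $\rho$, $\omega$ and
$\phi$ poles of weights $1/2$, $1/6$ and $1/3$ in $F_{K^+}$, one finds
\begin{equation}
\Sigma(0)=\frac{\kappa}{m_\rho^2}
\left[1-\frac13\left(1-\frac{m_\rho^2}{m_\phi^2}\right)\right]~,
\end{equation}
which gives the value of $\eta$ quoted in Section~\ref{sect:sum}.

\begin{thebibliography}{99}

\bibitem{KOTO} S. Martellotti, arXiv:2611.08514.

\bibitem{GW} F.J. Gilman and M.B. Wise, Phys. Rev. D {\bf 21} (1980) 3150.

\bibitem{BBL} G. Buchalla, A.J. Buras and M.E. Lautenbacher,
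Rev. Mod. Phys. {\bf 68} (1996) 1125.

\bibitem{BDI} G. Buchalla, G. D'Ambrosio and G. Isidori,
Nucl. Phys. B {\bf 672} (2003) 387 [hep-ph/0308008].

\bibitem{MST} F. Mescia, C. Smith and S. Trine, JHEP {\bf 08} (2006) 088
[hep-ph/0606081].

\bibitem{Blanke} M. Blanke, A.J. Buras, C. Lazzeroni and J.C. Swallow,
arXiv:2607.19055.

\bibitem{DIMN} G. D'Ambrosio, A.M. Iyer, F. Mahmoudi and S. Neshatpour,
arXiv:2608.14474.

\bibitem{FGR} S. Friot, D. Greynat and E. de Rafael,
Phys. Lett. B {\bf 595} (2004) 301.

\bibitem{Coluccio} E. Coluccio Leskow, G. D'Ambrosio, D. Greynat and A. Nath,
arXiv:1603.09721.

\bibitem{DK} G. D'Ambrosio and M. Knecht, arXiv:2409.08568.

\bibitem{BDKM} V. Bernard, S. Descotes-Genon, M. Knecht and B. Moussallam,
JHEP {\bf 02} (2026) 186 [arXiv:2510.17316].

\bibitem{BDKM2} V. Bernard, S. Descotes-Genon, M. Knecht and B. Moussallam,
arXiv:2601.05878.

\bibitem{Weinberg} S. Weinberg, Phys. Rev. Lett. {\bf 18} (1967) 507.

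\bibitem{LB} G.P. Lepage and S.J. Brodsky, Phys. Rev. D {\bf 22} (1980) 2157;
A.V. Efremov and A.V. Radyushkin, Phys. Lett. B {\bf 94} (1980) 245.

\bibitem{BFS} M. Beneke, T. Feldmann and D. Seidel,
Nucl. Phys. B {\bf 612} (2001) 25.

\bibitem{DGK} G. D'Ambrosio, D. Greynat and M. Knecht,
JHEP {\bf 02} (2019) 049.

\bibitem{DEIP} G. D'Ambrosio, G. Ecker, G. Isidori and J. Portol\'es,
JHEP {\bf 08} (1998) 004.

\bibitem{PDG} S. Navas et al. (Particle Data Group),
Phys. Rev. D {\bf 110} (2024) 030001.

\bibitem{EPR} G. Ecker, A. Pich and E. de Rafael,
Nucl. Phys. B {\bf 291} (1987) 692.

\bibitem{NA62} E. Cortina Gil et al. (NA62), JHEP {\bf 11} (2022) 011.

\bibitem{NA48} J.R. Batley et al. (NA48/1), Phys. Lett. B {\bf 576} (2003) 43;
Phys. Lett. B {\bf 599} (2004) 197.

\bibitem{BP} C. Bruno and J. Prades, Z. Phys. C {\bf 57} (1993) 585.

\bibitem{Lattice} Z.-L. Zhang, X. Feng, L.-C. Jin, B.-L. Li, C. Liu and
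C.T. Sachrajda, arXiv:2611.17800.

\end{thebibliography}

\end{document}
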